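\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A short proof of stability]{A short proof of stability \\ for maximal sections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stephen and Yaskin proved that a convex body whose central sections are all nearly maximal is nearly origin-symmetric. We give a short proof, based on Brunn's theorem and a Gaussian integral, which treats all dimensions together and needs neither spherical harmonics nor smooth approximation. It raises the stability exponent in $\mathbb R^n$ from order $n^{-2}$ to $1/(2n-2)$. We also shorten and sharpen their stability result for fractional derivatives of the parallel section function.
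\end{abstract}

\maketitle

\section{Introduction}

In this paper $n\geq 2$, and a {\it convex body} is a compact convex set $K\subset\mathbb R^n$ having the origin as an interior point. It is {\it origin-symmetric} when $K=-K$. For a unit vector $\xi$ with orthogonal complement $\xi^\perp$, the {\it radial function} and the {\it parallel section function} of $K$ are
\[
\rho_K(\xi)=\max\{a\geq 0: a\xi\in K\},\qquad
A_{K,\xi}(t)=\mathrm{vol}_{n-1}\big(K\cap(\xi^\perp+t\xi)\big).
\]
The central and the maximal sections of $K$ are recorded by two star-shaped sets, Lutwak's {\it intersection body} $IK$ and Martini's {\it cross-section body} $CK$, whose radial functions are
\[
\rho_{IK}(\xi)=A_{K,\xi}(0),\qquad \rho_{CK}(\xi)=\max_{t\in\mathbb R}A_{K,\xi}(t).
\]

For origin-symmetric $K$ these two sets coincide, by Brunn's theorem. That they coincide for no other $K$ was shown in \cite{MMO} with spherical harmonics. A Fourier-analytic proof for $C^1$ bodies is in \cite{RY}.

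\begin{theorem}[Makai, Martini and \'Odor]\label{MMO}
Every convex body $K$ with $CK=IK$ is origin-symmetric.
\end{theorem}

Stephen and Yaskin \cite{SY} made this quantitative in the {\it radial metric}
\[
\rho(K,L)=\max_{\xi\in S^{n-1}}|\rho_K(\xi)-\rho_L(\xi)|.
\]
Let $B$ be the Euclidean unit ball, and let $rB\subset K\subset RB$. They showed that $\rho(CK,IK)\leq\varepsilon$ implies $\rho(K,-K)\leq C(n,r,R)\,\varepsilon^q$, provided $\varepsilon$ is below an explicit threshold $\varepsilon_0(r)<1$. Their exponent $q$ is $\frac12$ for $n=2$, $\frac1{2(n+1)}$ for $n=3,4$, and $\frac1{(n-2)(n+1)}$ for $n\geq5$. Our purpose is to give a simple proof of their theorem, in the following stronger form.

\begin{theorem}\label{Main1}
Suppose a convex body $K\subset\mathbb R^n$ satisfies $rB\subset K\subset RB$ and $\rho(CK,IK)\leq\varepsilon$, where $r,R,\varepsilon>0$. Then
\[
\rho(K,-K)\leq C(n)\,\sqrt r\,\Big(\frac Rr\Big)^{n-1}\varepsilon^{\frac1{2(n-1)}},
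\]
with $C(n)$ depending only on $n$.
\end{theorem}

\begin{remark}
The exponent equals that of \cite{SY} for $n=2$ and exceeds it for every $n\geq3$. It is within a factor of two of the best possible, as an example in Section 4 shows. Letting $\varepsilon\to0$ gives Theorem \ref{MMO}.
\end{remark}

The corollary drawn in \cite{SY} improves accordingly. It follows at once from Theorem \ref{Main1} and inequality \eqref{Lip} below, applied to $r^{-1}K$.

\begin{corollary}
Let $K$ be a convex body with $rB\subset K\subset RB$, and let $0<\varepsilon\leq r$. If every $A_{K,\xi}$ has a point of maximum in $[-\varepsilon,\varepsilon]$, then $\rho(K,-K)\leq C(n,r,R)\,\varepsilon^{\frac1{2(n-1)}}$.
\end{corollary}

Theorem \ref{Main1} is deduced in Section 4 from the first three lemmas of Section 3. We write down a formula for the average of $A_{K,\xi}(t)$ against a weight $w(\xi)$, and use it twice. The weight $w=1$, together with Brunn's theorem, shows that $\int_{S^{n-1}}|A_{K,\xi}'(0)|\,d\xi$ is small. The idea of this step comes from \cite{SY}; by using second differences in place of second derivatives, we avoid smoothing $K$. A second, explicit weight turns the average of $A'_{K,\xi}(0)$ into a Gaussian average of the asymmetry of $K$ near a prescribed direction. This gives a pointwise bound directly. It replaces the Fourier transforms of distributions, the spherical harmonics, Vitale's comparison of metrics, and the separate planar argument of \cite{SY}. Choosing a weight so as to produce a mollifier is a familiar device in tomography, known as convolution-backprojection or the approximate inverse; see \cite{Ru} and \cite{LRSS} for the spherical Radon transform.

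Testing against a mollifier also simplifies the second result of \cite{SY}, which quantifies a theorem of Koldobsky and Shane \cite{KS}: a sufficiently smooth convex body is determined by the fractional derivatives $A^{(p)}_{K,\xi}(0)$ of a single non-integer order $p\in(-1,n-1)$. Call $K$ {\it $m$-smooth} when $\rho_K\in C^m(S^{n-1})$.

\begin{theorem}\label{Main2}
Fix a non-integer $p\in(-1,n-1)$ and an integer $m>p$. Suppose $K$ and $L$ are $m$-smooth convex bodies lying between $rB$ and $RB$, and that $0<\varepsilon<1$. If
\[
\big|A^{(p)}_{K,\xi}(0)-A^{(p)}_{L,\xi}(0)\big|\leq\varepsilon\quad\mbox{for all }\xi\in S^{n-1},
\]
then $\rho(K,L)\leq C(n,p,r,R)\,\varepsilon^q$ with $q=\min\big\{1,\frac1{n-1-p}\big\}$.
\end{theorem}

\begin{remark}
The exponent in \cite{SY} is $\frac4{k(n+1)}$, where $k=\max\{2,n-2p\}$. Ours is larger, since $k(n+1)>4$ and $k(n+1)>2n-4+2k\geq4(n-1-p)$. The proofs of Theorems \ref{Main1} and \ref{Main2} are independent of each other.
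\end{remark}

\section{Preliminaries}

We write $\kappa_d$ for the volume of the unit ball of $\mathbb R^d$. The sphere $S^{d-1}$ carries its surface measure, of total mass $d\kappa_d$; on $S^0$ this is counting measure. The letter $C$ stands for positive constants which depend only on $n$ (and on $p$, in the proof of Theorem \ref{Main2}), and may change from line to line. We need the Gaussian integral
\begin{equation}\label{Gauss}
\int_{\mathbb R^d}e^{-\pi|x|^2}\cos\big(2\pi\langle x,y\rangle\big)\,dx=e^{-\pi|y|^2}.
\end{equation}

The {\it Minkowski functional} $\|x\|_K=\min\{a\geq0:x\in aK\}$ is subadditive, and equals $1/\rho_K$ on $S^{n-1}$. Thus $rB\subset K\subset RB$ implies
\begin{equation}\label{Mink}
\|x\|_K\geq |x|/R,\qquad \big|\|x\|_K-\|y\|_K\big|\leq |x-y|/r.
\end{equation}

{\it Brunn's theorem} states that $f=A_{K,\xi}^{1/(n-1)}$ is concave on its support. Let $B\subset K\subset RB$, so that the support contains $[-1,1]$. Then $A_{K,\xi}$ is continuous on $(-1,1)$ and has a right derivative at zero; this is what $A'_{K,\xi}(0)$ will mean. Since $f$ is concave and $f(\pm1)\geq0$, we have $|f(t)-f(0)|\leq|t|f(0)$ for $|t|\leq1$. Hence
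\begin{equation}\label{Lip}
|A_{K,\xi}(t)-A_{K,\xi}(0)|\leq CR^{n-1}|t|,\qquad |t|\leq1.
\end{equation}

The rest of this section concerns Theorem \ref{Main2} only. The Fourier transform is $\widehat\Phi(y)=\int\Phi(x)e^{-i\langle x,y\rangle}\,dx$. The {\it fractional derivative} of order $\lambda$ is given for $-1<\operatorname{Re}\lambda<0$ by
\begin{equation}\label{frac}
A^{(\lambda)}_{K,\xi}(0)=\frac1{\Gamma(-\lambda)}\int_0^\infty t^{-1-\lambda}A_{K,\xi}(-t)\,dt.
\end{equation}
Suppose $K\supset rB$ is $m$-smooth, $m\geq1$. For $|t|\leq r/2$ we have $A_{K,\xi}(t)=\frac1{n-1}\int_{S^{n-1}\cap\xi^\perp}a^{n-1}\,du$, where $a>0$ solves $\|t\xi+au\|_K=1$. By convexity, the derivative of $\|t\xi+au\|_K$ in $a$ is positive at this solution. The implicit function theorem and compactness then bound $A_{K,\xi}$ in $C^m[-r/2,r/2]$, uniformly in $\xi$. Subtracting the Taylor polynomial near $t=0$ therefore continues \eqref{frac} analytically to $-1<\operatorname{Re}\lambda<m$, with bounds uniform in $\xi$ and locally uniform in $\lambda$. This continuation defines $A^{(\lambda)}_{K,\xi}(0)$ in the larger strip.

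\section{Auxiliary Results}

In Lemmas \ref{average}--\ref{key}, $K$ is a convex body with $B\subset K\subset RB$. The first of them is a weighted form of a formula found in \cite{BV} and \cite{BK}.

\begin{lemma}\label{average}
For $w\in C(S^{n-1})$, $\theta\in S^{n-1}$ and $|z|<1$, put
\[
W(\theta,z)=(1-z^2)^{\frac{n-3}2}\int_{S^{n-1}\cap\theta^\perp}w\big(z\theta+\sqrt{1-z^2}\,u\big)\,du.
\]
Then, for $|t|<1$,
\begin{equation}\label{avg}
\int_{S^{n-1}}w(\xi)\big(A_{K,\xi}(t)-A_{B,\xi}(t)\big)\,d\xi
=\int_{S^{n-1}}\int_1^{\rho_K(\theta)}a^{n-2}\,W\Big(\theta,\frac ta\Big)\,da\,d\theta.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $t$, so it suffices to compare their integrals over a closed interval $J\subset(-1,1)$. By Fubini's theorem, the left side gives
\[
\int_{K\setminus B}\ \int_{\{\xi\in S^{n-1}:\,\langle x,\xi\rangle\in J\}}w(\xi)\,d\xi\,dx.
\]
Write $x=a\theta$ and $\xi=z\theta+\sqrt{1-z^2}\,u$, so that $dx=a^{n-1}\,da\,d\theta$ and $d\xi=(1-z^2)^{(n-3)/2}\,dz\,du$. The inner integral becomes $\int_{J/a}W(\theta,z)\,dz=a^{-1}\int_JW(\theta,t/a)\,dt$, as required.
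\end{proof}

We apply this first with a constant weight.

\begin{lemma}\label{small}
If $\rho(CK,IK)\leq\varepsilon$ and $0<\varepsilon<1$, then
\[
\int_{S^{n-1}}|A'_{K,\xi}(0)|\,d\xi\leq CR^{n-2}\sqrt\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $t=\sqrt\varepsilon$. Fix $\xi$, and write $A=A_{K,\xi}=f^{n-1}$. By concavity, one of the two numbers $\tau=\pm t$ satisfies $f(0)-f(\tau)\geq t|f'(0)|$. Multiplying by $(n-1)f(0)^{n-2}$ and using $f(\tau)\leq f(0)$, we get $t|A'(0)|\leq(n-1)\big(A(0)-A(\tau)\big)$. By hypothesis $A(0)-A(-\tau)+\varepsilon\geq0$, so
\begin{equation}\label{second}
t\,|A'(0)|\leq(n-1)\big(2A(0)-A(t)-A(-t)+\varepsilon\big).
\end{equation}

For $w=1$, the integrand on the right of \eqref{avg} is the derivative in $a$ of $\kappa_{n-1}(a^2-t^2)^{(n-1)/2}$, whose value at $a=1$ is $A_{B,\xi}(t)$. Hence
\[
\int_{S^{n-1}}A_{K,\xi}(\pm t)\,d\xi=\kappa_{n-1}\int_{S^{n-1}}\big(\rho_K(\theta)^2-t^2\big)^{\frac{n-1}2}\,d\theta,
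\]
and likewise with $0$ in place of $t$. As $(1-x)^{(n-1)/2}\geq1-nx$ on $[0,1]$,
\[
\int_{S^{n-1}}\big(A_{K,\xi}(0)-A_{K,\xi}(\pm t)\big)\,d\xi
\leq Ct^2\int_{S^{n-1}}\rho_K(\theta)^{n-3}\,d\theta\leq CR^{n-2}\varepsilon.
\]
Now integrate \eqref{second} over $\xi$ and divide by $t$.
\end{proof}

The second weight isolates a single direction.

\begin{lemma}\label{key}
For every $v\in S^{n-1}$ and $0<s\leq1$,
\[
\bigg|\int_{\rho_K(-v)}^{\rho_K(v)}a^{n-3}\,da\bigg|
\leq Cs^{2-n}\int_{S^{n-1}}|A'_{K,\xi}(0)|\,d\xi+CR^{n-1}s.
\]
\end{lemma}

\begin{proof}
In Lemma \ref{average}, take
\[
w(\xi)=s^{2-n}\phi\Big(\frac{\langle\xi,v\rangle}s\Big),\qquad
\phi(\tau)=\frac1{2\pi}\int_0^\infty a^{n-3}e^{-\pi a^2}\sin(2\pi a\tau)\,da.
\]
The function $\phi$ is smooth, with $\phi'(\tau)=\int_0^\infty a^{n-2}e^{-\pi a^2}\cos(2\pi a\tau)\,da$. It is also bounded: this is clear for $n\geq3$, and for $n=2$ we have $\phi'(\tau)=\frac12e^{-\pi\tau^2}$. Thus $|w|\leq Cs^{2-n}$. Polar coordinates in $\theta^\perp$, and \eqref{Gauss} applied to the projection of $v/s$ onto $\theta^\perp$, give
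\begin{align*}
\partial_zW(\theta,0)
&=s^{1-n}\langle\theta,v\rangle\int_{S^{n-1}\cap\theta^\perp}\phi'\big(\langle u,v\rangle/s\big)\,du\\
&=s^{1-n}\langle\theta,v\rangle\int_{\theta^\perp}e^{-\pi|x|^2}\cos\big(2\pi\langle x,v\rangle/s\big)\,dx\\
&=s^{1-n}\langle\theta,v\rangle\,e^{-\pi(1-\langle\theta,v\rangle^2)/s^2}.
\end{align*}

Take the right derivative of \eqref{avg} at $t=0$. We may do so under the integral signs, by \eqref{Lip} and the continuity of $\partial_zW$. Since $A'_{B,\xi}(0)=0$,
\[
\int_{S^{n-1}}w(\xi)A'_{K,\xi}(0)\,d\xi=\int_{S^{n-1}}g(\theta)\,\partial_zW(\theta,0)\,d\theta,
\]
where
\[
g(\theta)=\int_1^{\rho_K(\theta)}a^{n-3}\,da=\int_{\|\theta\|_K}^1b^{1-n}\,db.
\]
Put $h(\theta)=g(\theta)-g(-\theta)$; the quantity to be estimated is $|h(v)|$. Because $\partial_zW(\theta,0)$ is odd in $\theta$, we may replace $g$ by $h$ and integrate only over the hemisphere $\langle\theta,v\rangle>0$. Parametrize it by $\theta_y=y+\sqrt{1-|y|^2}\,v$, with $y\in B\cap v^\perp$. Then $\langle\theta,v\rangle\,d\theta=dy$ and $1-\langle\theta,v\rangle^2=|y|^2$, so
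\begin{equation}\label{identity}
\int_{S^{n-1}}w(\xi)A'_{K,\xi}(0)\,d\xi=\int_{B\cap v^\perp}h(\theta_y)\,s^{1-n}e^{-\pi|y|^2/s^2}\,dy.
\end{equation}

By \eqref{Mink}, $g$ is Lipschitz with constant $R^{n-1}$. Also $|\theta_y-v|\leq2|y|$, and hence $|h(\theta_y)-h(v)|\leq4R^{n-1}|y|$. Substituting $y=sx$ in \eqref{identity}, we obtain
\begin{align*}
|h(v)|\int_{s^{-1}B\cap v^\perp}e^{-\pi|x|^2}\,dx
&\leq Cs^{2-n}\int_{S^{n-1}}|A'_{K,\xi}(0)|\,d\xi\\
&\quad+4R^{n-1}s\int_{v^\perp}|x|\,e^{-\pi|x|^2}\,dx.
\end{align*}
Since $s\leq1$, the integral on the left is at least a positive constant depending only on $n$.
\end{proof}

The last lemma is needed only for Theorem \ref{Main2}. It is a form of the known relation between section functions and the Fourier transform (see \cite{GKS}, \cite{KS}, \cite{RY}). We include the usual proof by analytic continuation, in order to cover $m$-smooth bodies. Here $i^\mu$ means $e^{i\pi\mu/2}$.

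\begin{lemma}\label{Fourier}
Let $K$ be an $m$-smooth convex body, $\Psi$ a Schwartz function on $\mathbb R^n$, and $-1<\operatorname{Re}\lambda<\min\{m,n-1\}$. Then, with $\xi=y/|y|$,
\begin{multline*}
\frac{-\sin(\pi\lambda)}{\pi(n-1-\lambda)}\int_{\mathbb R^n}\|x\|_K^{-n+1+\lambda}\,\widehat\Psi(x)\,dx\\
=\int_{\mathbb R^n}\Big(i^{1+\lambda}A^{(\lambda)}_{K,\xi}(0)+i^{-1-\lambda}A^{(\lambda)}_{K,-\xi}(0)\Big)\frac{\Psi(y)}{|y|^{1+\lambda}}\,dy.
\end{multline*}
\end{lemma}

\begin{proof}
Both sides are analytic in $\lambda$, so we may assume $-1<\lambda<0$. For $\delta>0$, polar coordinates show that $G(x)=e^{-\delta|x|}\|x\|_K^{-n+1+\lambda}$ satisfies
\[
\widehat G(y)=\Gamma(1+\lambda)\int_{S^{n-1}}\rho_K(\theta)^{n-1-\lambda}\big(\delta+i\langle\theta,y\rangle\big)^{-1-\lambda}\,d\theta.
\]
Let $\delta\to0$ in $\int G\widehat\Psi=\int\widehat G\Psi$. Dominated convergence applies, since $|\langle\theta,y\rangle|^{-1-\lambda}|\Psi(y)|$ is integrable in $(\theta,y)$. In the limit, split the sphere according to the sign of $\langle\theta,\xi\rangle$. By \eqref{frac}, Fubini's theorem and polar coordinates,
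\[
\int_{\{\langle\theta,\xi\rangle<0\}}\rho_K(\theta)^{n-1-\lambda}|\langle\theta,\xi\rangle|^{-1-\lambda}\,d\theta
=(n-1-\lambda)\Gamma(-\lambda)A^{(\lambda)}_{K,\xi}(0),
\]
and similarly for $-\xi$. Finally, $\Gamma(1+\lambda)\Gamma(-\lambda)=-\pi/\sin(\pi\lambda)$.
\end{proof}

\section{Proofs of Stability Results}

For the main theorem, it remains only to choose $s$.

\begin{proof}[Proof of Theorem \ref{Main1}]
Replacing $K$, $R$, $\varepsilon$ by $K/r$, $R/r$, $\varepsilon/r^{n-1}$, we may assume $r=1$. We may also assume $\varepsilon<1$, since $\rho(K,-K)\leq R$ in any case. Lemmas \ref{small} and \ref{key} give
\[
\bigg|\int_{\rho_K(-v)}^{\rho_K(v)}a^{n-3}\,da\bigg|\leq CR^{n-2}s^{2-n}\sqrt\varepsilon+CR^{n-1}s
\]
for all $v\in S^{n-1}$ and $0<s\leq1$. If $n\geq3$, the integrand is at least $1$, and we take $s=\varepsilon^{1/(2n-2)}$. If $n=2$, the integrand is at least $1/R$, and we let $s\to0$. In both cases
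\[
|\rho_K(v)-\rho_K(-v)|\leq CR^{n-1}\varepsilon^{\frac1{2(n-1)}}.\qedhere
\]
\end{proof}

\begin{remark}
No exponent above $\frac1{n-1}$ is possible in Theorem \ref{Main1}. Let $Q=[-1,1]^n$ and $K=\{x\in Q:x_1+\dots+x_n\leq n-\delta\}$, with $0<\delta<\frac12$. Then $B\subset K\subset\sqrt nB$ and $\rho(K,-K)\geq\delta/\sqrt n$. Since $Q\setminus K$ lies in a ball of radius $\delta$, we have $A_{K,\xi}(t)\leq A_{Q,\xi}(0)\leq A_{K,\xi}(0)+\kappa_{n-1}\delta^{n-1}$, and so $\rho(CK,IK)\leq\kappa_{n-1}\delta^{n-1}$.
\end{remark}

We close with the result on fractional derivatives.

\begin{proof}[Proof of Theorem \ref{Main2}]
Put $\beta=n-1-p$ and $F(x)=\|x\|_K^{-\beta}-\|x\|_L^{-\beta}$. Given $v\in S^{n-1}$, choose orthonormal coordinates $x=(x',x_n)$ in which $v=(0,1)$. Fix a smooth $\Phi\geq0$ of integral one, supported in $\{|x'|\leq1,\ 1\leq x_n\leq2\}$, and let $s=\varepsilon^q$. Apply Lemma \ref{Fourier} to $K$ and to $L$, with $\lambda=p$ and $\widehat\Psi(x)=s^{1-n}\Phi(x'/s,x_n)$, and subtract. Since $\sin(\pi p)\neq0$,
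\begin{equation}\label{tested}
\bigg|\int_{\mathbb R^n}F(sx',x_n)\Phi(x)\,dx\bigg|\leq C\varepsilon\int_{\mathbb R^n}|y|^{-1-p}\,\big|\widehat\Phi(sy',y_n)\big|\,dy.
\end{equation}
If $\beta>1$, then $0<1+p<n-1$; replacing $|y|$ by $|y'|$ and rescaling $y'$ bounds the last integral by $Cs^{1-\beta}$. If $\beta<1$, that integral is at most $C$, because $|\widehat\Phi(sy',y_n)|\leq C(1+y_n^2)^{-1}$ and $\int_{\mathbb R^{n-1}}|y|^{-1-p}\,dy'=C|y_n|^{\beta-1}$. Either way, the right side of \eqref{tested} is at most $Cs$.

On the support of $\Phi$, \eqref{Mink} shows that $F(sx',x_n)$ differs from $F(0,x_n)=x_n^{-\beta}F(v)$ by at most $2\beta R^{\beta+1}s/r$. Hence $|F(v)|\leq C(1+R^{\beta+1}/r)\,s$. By the mean value theorem,
\[
|F(v)|=\big|\rho_K(v)^\beta-\rho_L(v)^\beta\big|\geq\beta r^\beta R^{-1}|\rho_K(v)-\rho_L(v)|.
\]
Therefore $\rho(K,L)\leq CRr^{-\beta}\big(1+R^{\beta+1}/r\big)\,\varepsilon^q$.
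\end{proof}

\end{document}
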